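\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of uniform Roe algebra rigidity]{A short proof of the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof that every isomorphism between uniform Roe algebras of uniformly locally finite coarse spaces is, up to an inner automorphism, induced by a bijective coarse equivalence. This contains the rigidity theorems of B.~M.~Braga and I.~Farah and their recent extension by T.~Zhang. The simplification comes from averaging over random signs inside the convex set of matrices whose rows and columns are bounded in $\ell_1$.
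\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A coarse structure $\cE$ on a set $X$ specifies which sets of pairs of points count as uniformly close, and it need not come from a metric. When $(X,\cE)$ is uniformly locally finite, the operators on $\ell_2(X)$ whose matrices live on such sets form a $^*$-algebra $\cstu[X]$. Its closure $\cstu(X)$ is the \emph{uniform Roe algebra} of $X$ (definitions are collected in Section~\ref{S.Background}). These algebras originate in Roe's work on index theory, and the rigidity problem asks whether $X$ can be recovered from them.

All isomorphisms in this paper preserve adjoints. An isomorphism $\Phi\colon\cstu(X)\to\cstu(Y)$ is \emph{spatial} if it has the form $\Ad U\colon T\mapsto UTU^*$ for a unitary $U\colon\ell_2(X)\to\ell_2(Y)$. It is \emph{rigid} if, moreover, the matrix of $U$ satisfies
\[
\inf_{x\in X}\sup_{y\in Y}|U_{yx}|>0\quad\text{and}\quad\inf_{y\in Y}\sup_{x\in X}|U_{yx}|>0.
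\]
Braga and Farah \cite{BF} compared the following conditions on uniformly locally finite coarse spaces $X$ and $Y$.
\begin{enumerate}[(I)]
\item There is a coarse equivalence $X\to Y$.
\item There is a bijective coarse equivalence $X\to Y$.
\item There is an isomorphism $\cstu[X]\to\cstu[Y]$.
\item Some isomorphism $\cstu(X)\to\cstu(Y)$ maps $\ell_\infty(X)$ into $\ell_\infty(Y)$.
\item There is a rigid isomorphism $\cstu(X)\to\cstu(Y)$.
\item There is a spatial isomorphism $\cstu(X)\to\cstu(Y)$.
\item There is an isomorphism $\cstu(X)\to\cstu(Y)$.
\end{enumerate}
The history of these conditions is, in brief, as follows.
\begin{enumerate}[(1)]
\item For metric spaces with property A, \v Spakula and Willett \cite{SW} proved that (VII) implies (I), and White and Willett \cite{WW} improved the conclusion to (II).
\item Braga and Farah proved that (II), (III) and (IV) are always equivalent \cite[Theorem~8.1]{BF}. They obtained (V)$\Rightarrow$(I) under smallness assumptions which cover metric spaces \cite[Theorems~4.12 and~5.5]{BF}. They also showed that every isomorphism is rigid if all ghost projections are compact, or if both spaces coarsely embed into a Hilbert space \cite[Theorems~6.2 and~7.4]{BF}. Further results on non-metrizable spaces are in \cite{BFV}.
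\item For arbitrary uniformly locally finite metric spaces, (VII)$\Rightarrow$(I) was proved in \cite{BBFKVW}; see also \cite{MV}. Vignati \cite{Vig} then proved (VII)$\Rightarrow$(II) for these spaces, and described the outer automorphism groups.
\item Zhang \cite{Zha} proved (VII)$\Rightarrow$(V) and (VII)$\Rightarrow$(II) in full generality.
\end{enumerate}

Our purpose is to obtain all of these implications from one short argument. A bijection $h\colon X\to Y$ induces a unitary $U_h$ by $U_h\delta_x=\delta_{h(x)}$.

\begin{theorem}\label{T.Main}
Let $(X,\cE)$ and $(Y,\cF)$ be uniformly locally finite coarse spaces and let $\Phi\colon\cstu(X)\to\cstu(Y)$ be an isomorphism. Then $\Phi$ is rigid, and
\[
\Phi=\Ad(WU_h)
\]
for some bijective coarse equivalence $h\colon X\to Y$ and some unitary $W\in\cstu(Y)$.
\end{theorem}

\begin{cor}\label{C.Equiv}
For uniformly locally finite coarse spaces, conditions {\rm(II)--(VII)} are equivalent, and each of them implies {\rm(I)}.
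\end{cor}

The main technical result of Braga and Farah, \cite[Theorem~4.4]{BF}, is also a consequence, and its smallness hypothesis is not needed.

\begin{cor}\label{C.CoarseLike}
Let $\Phi$ be as in Theorem~\ref{T.Main}. Given $E\in\cE$ and $\eps>0$, there is $F\in\cF$ such that $\Phi$ sends every contraction supported in $E$ to within $\eps$ of an operator supported in $F$.
\end{cor}

The closest earlier proof is Zhang's. It uses a fourth moment estimate to select maps $f\colon X\to Y$ and $g\colon Y\to X$ along large entries of $U$. Repeated use of an $\ell_1$-paving lemma then shows that these maps are coarse and that their compositions are close to the identities. A further stage produces a bijection. It goes through invertible compressions of $U$, their polar decompositions, a Murray--von Neumann equivalence in a matrix algebra over $\cstu(Y)$, and Hall's theorem.

We keep the fourth moment estimate, the paving lemma and Hall's theorem, and replace the rest by a single approximation:
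\begin{equation}\label{Eq.Idea}
U\approx\sum_{i=1}^k\Phi(\chi_{A_i})\,V\chi_{A_i}.
\end{equation}
Here $V$ is a weighted version of the operator $\delta_x\mapsto\delta_{f(x)}$, and $A_1,\dots,A_k$ partition $X$. Hall's theorem applies directly to \eqref{Eq.Idea}, and the resulting bijection is automatically a coarse equivalence. Thus the map $g$, the separate proofs of coarseness and closeness, the polar decompositions and the matrix amplifications all disappear. Unlike \cite{BF}, we need no Baire category, no set-theoretic hypotheses and no results on the coarse Baum--Connes conjecture.

The new step is Lemma~\ref{L.Average}, which expresses $U^*V$ as an average of elements of $\cstu(X)$. Without a metric, the terms of this average may require uncountably many different entourages. We therefore forget the entourages and remember only an $\ell_1$-bound on rows and columns. This bound is an integer, so countable additivity makes it uniform with high probability. It is preserved by averaging, and it is all that paving requires.

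Averaging over diagonal unitaries was used for metric spaces by Lorentz and Willett \cite{LW}, in their work on derivations. Norm approximation of the implementing unitary was proved for metric spaces, by another method, by Mart\'inez and Vigolo \cite[Theorem~4.5]{MV}. The use of Hall's theorem in this subject comes from \cite{WW}. Other borrowed arguments are credited where they occur, and are proved in full.

Section~\ref{S.Background} contains definitions and two combinatorial lemmas, and Section~\ref{S.Spatial} constructs $U$. We prove \eqref{Eq.Idea} in Section~\ref{S.Random}, and deduce the theorem and its corollaries in Section~\ref{S.Bijection}. Section~\ref{S.Algebraic} is a shortcut, free of probability and paving, for readers who only want the equivalence of (II), (III) and (IV).

\section{Background}\label{S.Background}

We fix terminology first; see \cite{Roe} for a general account. All spaces are nonempty.

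\subsection{Coarse spaces}
A \emph{coarse structure} on $X$ is a family $\cE$ of subsets of $X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses and compositions. The space $(X,\cE)$ is \emph{uniformly locally finite} if $\sup_x|\{z\mid (x,z)\in E\}|<\infty$ for each $E\in\cE$.

A map $f\colon(X,\cE)\to(Y,\cF)$ is \emph{coarse} if $(f\times f)(E)\in\cF$ for all $E\in\cE$. Maps $f,f'\colon X\to Y$ are \emph{close} if $\{(f(x),f'(x))\mid x\in X\}\in\cF$. A \emph{coarse equivalence} is a coarse map which has a coarse inverse up to closeness. A bijection $h$ is a coarse equivalence exactly when $h$ and $h^{-1}$ are both coarse.

\subsection{Uniform Roe algebras}
For a bounded operator $T\colon\ell_2(X)\to\ell_2(Y)$, put $T_{yx}=\langle T\delta_x,\delta_y\rangle$ and $\supp(T)=\{(y,x)\mid T_{yx}\neq0\}$. Then
\[
\cstu[X]=\{T\in B(\ell_2(X))\mid\supp(T)\in\cE\},
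\]
and $\cstu(X)$ is the norm closure of $\cstu[X]$. Both contain the algebra $\ell_\infty(X)$ of diagonal operators. We write $\chi_A$ for the projection onto $\ell_2(A)$, and $e_{zx}$ for the matrix unit sending $\delta_x$ to $\delta_z$.

For $n\geq0$, let $\cS_n$ be the set of $X\times X$ matrices in which every row and every column has $\ell_1$-norm at most $n$. By the Schur test, such a matrix is an operator of norm at most $n$. Let $\cS=\bigcup_n\cS_n$. If $X$ is uniformly locally finite, then a matrix with bounded entries and support in $\cE$ belongs to $\cS$. Hence it defines an element of $\cstu[X]$, and $\cstu(X)$ lies in the norm closure $\overline{\cS}$.

\subsection{Paving and matching}
The first lemma is an elementary case of paving. The argument is classical (cf.\ \cite{BHKW}), and it appears in the present context in \cite[Lemma~5.1]{Zha}.

\begin{lemma}\label{L.Paving}
Suppose $R\in\overline{\cS}$ and $R_{xx}=1$ for all $x\in X$. For every $\eps>0$ there is a finite partition $X=A_1\sqcup\dots\sqcup A_k$ with $\|1-\sum_i\chi_{A_i}R\chi_{A_i}\|\leq\eps$.
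\end{lemma}

\begin{proof}
Choose $n$ and $S\in\cS_n$ with $\|R-S\|\leq\eps/3$, and then $k$ with $2n/k\leq\eps/3$. Put $w(x,z)=|S_{xz}|+|S_{zx}|$ for $x\neq z$, and $w(x,x)=0$. Then $w$ is symmetric and $\sum_zw(x,z)\leq2n$.

For a finite $Z\subset X$, take a coloring $c\colon Z\to\{1,\dots,k\}$ which minimizes the total weight of monochromatic pairs. Then
\begin{equation}\label{Eq.Color}
\sum_{z\in Z,\ c(z)=c(x)}w(x,z)\leq\frac{2n}{k}\qquad\text{for all }x\in Z.
\end{equation}
Indeed, some color class receives weight at most $2n/k$ from $x$, and if \eqref{Eq.Color} failed at $x$, moving $x$ to that class would lower the total. By compactness of $\{1,\dots,k\}^X$, some coloring of $X$ satisfies \eqref{Eq.Color} for every finite $Z$, and therefore for $Z=X$.

Let $A_i$ be its color classes. The map $P(T)=\sum_i\chi_{A_i}T\chi_{A_i}$ is contractive, so $\|P(R)-P(S)\|\leq\eps/3$. The off-diagonal part of $P(S)$ lies in $\cS_{2n/k}$, so it has norm at most $\eps/3$. The diagonal part of $P(S)$ is within $\eps/3$ of $1$. Adding the three estimates gives the result.
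\end{proof}

We use the marriage theorem in the following form \cite{Hall}: a family $(Y_x)_{x\in X}$ of finite sets has an injective choice function provided $|\bigcup_{x\in A}Y_x|\geq|A|$ for all finite $A\subset X$.

\begin{lemma}\label{L.Hall}
Suppose $T\colon\ell_2(X)\to\ell_2(Y)$ is invertible and has finitely many nonzero entries in each row and in each column. Then there is a bijection $h\colon X\to Y$ such that $T_{h(x),x}\neq0$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $Y_x=\{y\mid T_{yx}\neq0\}$. For finite $A\subset X$, the operator $T$ embeds $\ell_2(A)$ into $\ell_2(\bigcup_{x\in A}Y_x)$. So the marriage theorem gives an injection $\varphi\colon X\to Y$ with $T_{\varphi(x),x}\neq0$. Applied to $T^*$, it gives an injection $\psi\colon Y\to X$ with $T_{y,\psi(y)}\neq0$. The Cantor--Schr\"oder--Bernstein construction yields a bijection $h$ such that, for each $x$, either $h(x)=\varphi(x)$ or $\psi(h(x))=x$.
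\end{proof}

From now on, $(X,\cE)$ and $(Y,\cF)$ are uniformly locally finite coarse spaces.

\section{Spatial implementation}\label{S.Spatial}

This section proves a known fact (\cite[Lemma~3.1]{SW}, \cite[Lemma~3.1]{BF}) directly from the matrix units.

\begin{lemma}\label{L.Spatial}
Every isomorphism $\Phi\colon\cstu(X)\to\cstu(Y)$, and every isomorphism $\Phi\colon\cstu[X]\to\cstu[Y]$, equals $\Ad U$ for some unitary $U\colon\ell_2(X)\to\ell_2(Y)$.
\end{lemma}

\begin{proof}
Write $z\sim x$ if $\{(z,x)\}\in\cE$; this is an equivalence relation. If $z\sim x$, then $e_{zx}$ is in the domain of $\Phi$. Otherwise $T_{zx}=0$ for every $T$ in the domain.

In each equivalence class fix a point $o$ and a unit vector $\xi_o$ in the range of the nonzero projection $\Phi(e_{oo})$. For $x\sim o$, let $\xi_x=\Phi(e_{xo})\xi_o$. This is a unit vector in the range of $\Phi(e_{xx})$. These ranges are mutually orthogonal, so $U\delta_x=\xi_x$ defines an isometry. Since $\Phi(e_{zx})\xi_x=\xi_z$ whenever $z\sim x$, we have
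\[
\langle\Phi(T)\xi_x,\xi_z\rangle=\langle\Phi(e_{zz}Te_{xx})\xi_x,\xi_z\rangle=T_{zx}\qquad\text{for all }x,z\in X.
\]
That is, $U^*\Phi(T)U=T$. Taking $T=\Phi^{-1}(e_{yy})$, a nonzero projection, gives $\|U^*\delta_y\|^2=\|T\|=1$. Hence every $\delta_y$ is in the range of $U$. So $U$ is unitary and $\Phi=\Ad U$.
\end{proof}

\section{Rigid isomorphisms and random signs}\label{S.Random}

Throughout this section, $\Phi=\Ad U$ is an isomorphism $\cstu(X)\to\cstu(Y)$. Our aim is to approximate $U$ by operators of the following kind.

\begin{defi}
Let $f\colon X\to Y$. A bounded operator $T\colon\ell_2(X)\to\ell_2(Y)$ is \emph{supported along $f$} if $\{(y,f(x))\mid T_{yx}\neq0\}\in\cF$.
\end{defi}

These operators form a linear space, which is stable under left multiplication by $\cstu[Y]$ and right multiplication by $\ell_\infty(X)$.

\begin{theorem}\label{T.Approx}
The unitary $U$ is a norm limit of operators supported along a single finite-to-one map $f\colon X\to Y$.
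\end{theorem}

The proof takes two lemmas, which concern the same random operator. Give the compact group $G=\{-1,1\}^Y$ its Haar probability measure $\Prob$. Regard each $v\in G$ as a diagonal unitary on $\ell_2(Y)$, and let
\begin{equation}\label{Eq.Tv}
T_v=U^*vU\in\cstu(X),\qquad\text{so that}\qquad(T_v)_{zx}=\sum_{y\in Y}v_y\,U_{yx}\overline{U_{yz}}.
\end{equation}
The series converges absolutely by the Cauchy--Schwarz inequality. Hence $v\mapsto T_v$ is continuous in the weak operator topology.

For $\eps>0$, let
\[
\cS_{n,\eps}=\cS_n+\{T\mid\|T\|\leq\eps\}\qquad\text{and}\qquad G_{n,\eps}=\{v\in G\mid T_v\in\cS_{n,\eps}\}.
\]
The set $\cS_n$ is convex, bounded, and closed in the weak operator topology, since it is defined by bounds on finite sums of moduli of entries. Therefore $\cS_{n,\eps}$ is convex and compact in that topology, and $G_{n,\eps}$ is closed. As $\cstu(X)\subset\overline{\cS}$, the sets $G_{n,\eps}$ increase to $G$ as $n\to\infty$. By countable additivity,
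\begin{equation}\label{Eq.Likely}
\text{for every $\eps>0$ there is an integer $n\geq1$ with }\Prob(G_{n,\eps})\geq1-\eps.
\end{equation}

The first lemma and its fourth moment argument are due to Zhang \cite[Lemma~4.2]{Zha}.

\begin{lemma}\label{L.Rigid}
We have $\inf_{x\in X}\sup_{y\in Y}|U_{yx}|>0$.
\end{lemma}

\begin{proof}
Take $n$ as in \eqref{Eq.Likely} for $\eps=1/2$. Fix $x$ and put $m=\sup_y|U_{yx}|$. If $v\in G_{n,1/2}$, the unit vector $T_v\delta_x$ is within $1/2$ of a vector $\zeta$ with $\|\zeta\|_1\leq n$. Hence
\[
\tfrac12\leq|\langle T_v\delta_x,\zeta\rangle|\leq n\sup_z|(T_v)_{zx}|.
\]

On the other hand, $\E|\sum_yv_ya_y|^4\leq3(\sum_y|a_y|^2)^2$ for any summable family $(a_y)$. Indeed, a term of the expansion has nonzero mean only if its four indices split into two equal pairs, which can happen in three ways. So \eqref{Eq.Tv} gives $\E|(T_v)_{zx}|^4\leq3q_z^2$, where $q_z=\sum_y|U_{yx}|^2|U_{yz}|^2$. Since $U$ is unitary, $q_z\leq m^2$ and $\sum_zq_z=1$. Only countably many $q_z$ are nonzero, and for all other $z$ the entry $(T_v)_{zx}$ vanishes identically. Therefore
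\[
\tfrac12(2n)^{-4}\leq\E\sum_z|(T_v)_{zx}|^4\leq3\sum_zq_z^2\leq3m^2,
\]
and $n$ does not depend on $x$.
\end{proof}

Fix $\gamma>0$ and $f\colon X\to Y$ such that $|U_{f(x),x}|\geq\gamma$ for all $x$. The rows of $U$ are unit vectors, so each fiber of $f$ has at most $\gamma^{-2}$ points. Thus
\[
V\delta_x=\big(\overline{U_{f(x),x}}\big)^{-1}\delta_{f(x)}
\]
defines a bounded operator, which is supported along $f$. The operator $R=U^*V$ on $\ell_2(X)$ has entries
\begin{equation}\label{Eq.R}
R_{zx}=\overline{U_{f(x),z}}\,\big/\,\overline{U_{f(x),x}}.
\end{equation}
In particular, $R_{xx}=1$ for all $x$.

\begin{lemma}\label{L.Average}
The operator $R$ belongs to $\overline{\cS}$.
\end{lemma}

\begin{proof}
Let $D_v\in\ell_\infty(X)$ be the contraction whose entry at $x$ is $\gamma^2|U_{f(x),x}|^{-2}v_{f(x)}$. The map $v\mapsto T_vD_v$ is continuous in the weak operator topology, and we integrate it in the weak sense. By \eqref{Eq.Tv}, we have $\E[(T_v)_{zx}\,v_{f(x)}]=U_{f(x),x}\overline{U_{f(x),z}}$. Comparing with \eqref{Eq.R}, we obtain
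\[
\gamma^2R=\int_GT_vD_v\,d\Prob(v).
\]
Given $\eps>0$, take $n$ as in \eqref{Eq.Likely}. Multiplication by a diagonal contraction preserves $\cS_{n,\eps}$, so the integrand lies in $\cS_{n,\eps}$ for $v\in G_{n,\eps}$. This set is compact, convex and contains $0$, so it also contains the integral over $G_{n,\eps}$. The integral over $G\setminus G_{n,\eps}$ has norm at most $\eps$. Hence $\gamma^2R$ is within $2\eps$ of $\cS_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Approx}]
Let $\eps>0$. By Lemmas~\ref{L.Average} and~\ref{L.Paving}, there is a finite partition $(A_i)$ of $X$ with $\|1-\sum_i\chi_{A_i}U^*V\chi_{A_i}\|\leq\eps$. Multiplying on the left by $U$ gives
\[
\Big\|U-\sum_i\Phi(\chi_{A_i})\,V\chi_{A_i}\Big\|\leq\eps.
\]
Each $\Phi(\chi_{A_i})$ is a norm limit of elements of $\cstu[Y]$. So the finite sum is a norm limit of operators supported along $f$.
\end{proof}

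\section{Bijective coarse equivalences}\label{S.Bijection}

We now turn the approximation into a bijection and prove the results stated in the introduction.

\begin{prop}\label{P.Bijection}
Let $\Ad U\colon\cstu(X)\to\cstu(Y)$ be an isomorphism, and suppose that $U$ is a norm limit of operators supported along a finite-to-one map $f\colon X\to Y$. Then there is a bijective coarse equivalence $h\colon X\to Y$ such that $TU_h^*\in\cstu[Y]$ for every $T$ supported along $f$. In particular, $UU_h^*\in\cstu(Y)$.
\end{prop}

\begin{proof}
Choose $T_0$ supported along $f$ with $\|U-T_0\|<1$, so that $T_0$ is invertible. Since $Y$ is uniformly locally finite and $f$ is finite-to-one, each row and each column of $T_0$ has finitely many nonzero entries. Lemma~\ref{L.Hall} gives a bijection $h$ with $(T_0)_{h(x),x}\neq0$ for all $x$, and so $h$ is close to $f$.

It follows that every $T$ supported along $f$ is supported along $h$. Since $(TU_h^*)_{y,h(x)}=T_{yx}$, this says that $TU_h^*\in\cstu[Y]$. Passing to the limit, the unitary $W=UU_h^*$ belongs to $\cstu(Y)$. Consequently
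\[
U_h\cstu(X)U_h^*=W^*\cstu(Y)W=\cstu(Y).
\]

Let $E\in\cE$. The indicator function of $E$ is the matrix of an element of $\cstu[X]$. Conjugating by $U_h$, we see that the indicator function of $(h\times h)(E)$ is the matrix of an element of $\cstu(Y)$. Some element of $\cstu[Y]$ is at distance less than $1$ from it, and the support of that element must contain $(h\times h)(E)$. So $h$ is coarse. The same argument with $U_h^*$ shows that $h^{-1}$ is coarse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
By Lemma~\ref{L.Spatial}, $\Phi=\Ad U$. Lemma~\ref{L.Rigid}, applied to $U$ and to $U^*$, shows that $\Phi$ is rigid. Theorem~\ref{T.Approx} and Proposition~\ref{P.Bijection} provide $h$ and $W=UU_h^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Equiv}]
If $h$ is a bijective coarse equivalence, then $\Ad U_h$ maps $\cstu[X]$ onto $\cstu[Y]$ and $\ell_\infty(X)$ onto $\ell_\infty(Y)$. So (II) implies (III) and (IV), as well as (I). By Lemma~\ref{L.Spatial}, an isomorphism as in (III) extends to the closures, so (III) implies (VI). The implications (IV)$\Rightarrow$(VII) and (V)$\Rightarrow$(VI)$\Rightarrow$(VII) are immediate. Finally, (VII) implies (II) and (V) by Theorem~\ref{T.Main}.
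\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.CoarseLike}]
We may assume $\eps\leq1$. Write $\Phi=\Ad(WU_h)$, choose $W_0\in\cstu[Y]$ with $\|W-W_0\|\leq\eps/3$, and let $F_0=\supp(W_0)$. If $T$ is a contraction supported in $E$, then $W_0U_hTU_h^*W_0^*$ is within $\eps$ of $\Phi(T)$. It is supported in the entourage $F=F_0\circ(h\times h)(E)\circ F_0^{-1}$.
\end{proof}

\section{Algebraic uniform Roe algebras}\label{S.Algebraic}

Under (III) or (IV) no approximation is needed, and the next proposition can replace all of Section~\ref{S.Random}. Together with Lemma~\ref{L.Spatial} and Proposition~\ref{P.Bijection}, it proves that (III) and (IV) each imply (II), which is the substance of \cite[Theorem~8.1]{BF}. It also shows that $W=UU_h^*$ lies in $\cstu[Y]$ in these two cases.

\begin{prop}\label{P.Algebraic}
Let $\Phi=\Ad U\colon\cstu(X)\to\cstu(Y)$ be an isomorphism which maps $\ell_\infty(X)$ into $\ell_\infty(Y)$, or maps $\cstu[X]$ onto $\cstu[Y]$. Then $U$ itself is supported along a finite-to-one map.
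\end{prop}

\begin{proof}
Let $Y_x=\{y\mid U_{yx}\neq0\}$ and choose $f(x)\in Y_x$. The support of $\Phi(e_{xx})$ is $Y_x\times Y_x$, so in both cases $Y_x$ is finite. In the first case $Y_x=\{f(x)\}$ and $f$ is injective, and we are done.

In the second case the same observation applies to $\Phi^{-1}$. Thus each $y$ lies in only finitely many of the sets $Y_x$, and $f$ is finite-to-one. Well-order $X$, and choose $t_x\in[0,1]$ recursively so that
\begin{equation}\label{Eq.Generic}
\sum_{z\leq x}t_z\,U_{yz}\overline{U_{y'z}}\neq0\qquad\text{for all }y,y'\in Y_x.
\end{equation}
This is possible because each of the finitely many pairs $(y,y')$ rules out at most one value of $t_x$. Let $t=(t_x)\in\ell_\infty(X)$. If $y$ and $y'$ lie in a common $Y_x$, take the last such $x$. Then the sum in \eqref{Eq.Generic} equals $\Phi(t)_{yy'}$. Therefore
\[
\{(y,f(x))\mid U_{yx}\neq0\}\subset\bigcup_{x\in X}Y_x\times Y_x\subset\supp(\Phi(t))\in\cF.\qedhere
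\]
\end{proof}

\end{document}
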